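\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\newtheorem{ad-hoc-item}[theorem]{ }

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\uI}{\underline{i}}
\newcommand{\uJ}{\underline{j}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Etr}{(E \circ \tr_d)}
\newcommand{\cgamma}{\mathring{\gamma}}
\newcommand{\murd}{\mu^{(r,d)}}
\newcommand{\nurd}{\nu^{(r,d)}}

\title[A short proof of the CLT for star-generators]
{A short proof of the central limit theorem for star-generators of
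$S_{\infty}$, via GUE matrices of trace one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"ostler and Nica proved a Central Limit Theorem (CLT) for the
star-generators $(1,2), (1,3), \ldots$ of the infinite symmetric group,
with respect to a character which depends on an integer $d \geq 1$.
After convolution with a normal law, their limit becomes the average
eigenvalue distribution of a $d \times d$ GUE matrix.

We give an elementary proof of this theorem and of its multi-variate
version. It rests on one exact identity: a word in the star-generators
which uses no letter more than twice has the same expectation as the
corresponding word in independent GUE matrices shifted to have trace one.
The identity is found by following the colour at the centre of a randomly
coloured star. The proof needs no earlier limit theorem, no sums over
pair-partitions, no Wick formula and no representation theory. It
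identifies every joint moment of the limit, with a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The limit theorem of K\"ostler and Nica}

$\ $

\noindent
The group $S_{\infty}$ of finitely supported permutations of
$\bN = \{1,2,\ldots\}$ is generated by the transpositions
\[
\gamma_m := (1,m+1), \quad m \in \bN,
\]
known as its \emph{star-generators}. Once a character of $S_\infty$ is
chosen, they become non-commutative random variables, and one can ask how
their sums fluctuate. For the regular character, Biane \cite{Bi1995} found
the semicircle law. K\"ostler and Nica \cite{KoNi2021} showed that another
family of characters leads to Gaussian matrices of finite size. The purpose
of this note is to give a short, self-contained proof of their result.

We fix $d \in \bN$ throughout, and write $[N] := \{1,\ldots,N\}$. Let
$\|\tau\|$ be the least number of transpositions whose product is
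$\tau \in S_\infty$. Equivalently, for any $N$ such that $\tau$ fixes all
numbers larger than $N$,
\begin{equation} \label{eqn:length}
\|\tau\| = N - (\text{number of cycles of $\tau$ on $[N]$, counting fixed points}).
\end{equation}
The expectation on the group algebra $\bC[S_\infty]$ is the linear
functional given by
\[
\varphi_d(\tau) := d^{-\|\tau\|}, \quad \tau \in S_\infty .
\]
Since $\|\cdot\|$ is invariant under conjugation, $\varphi_d$ is a trace.
The centered star-generators and their normalized sums are
\[
\cgamma_m := \gamma_m - \frac1d
\quad \text{and} \quad
s_n := \frac{\cgamma_1 + \cdots + \cgamma_n}{\sqrt n}.
\]

By a \emph{GUE matrix} we mean a random Hermitian matrix
$G = [G(a,b)]_{a,b=1}^d$ for which the variables $G(a,a)$, and
$\operatorname{Re} G(a,b)$, $\operatorname{Im} G(a,b)$ with $a<b$, are
independent centered Gaussians, of variance $1/d$ on the diagonal and
$1/(2d)$ off it. Let $\nu_d$ be its average empirical eigenvalue
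distribution, that is, the law of a uniformly chosen eigenvalue of $G$.

\begin{theorem}[{\cite[Theorem 1.1]{KoNi2021}}] \label{thm:one}
There is a unique probability measure $\mu_d$ on $\bR$ such that
$\lim_{n \to \infty} \varphi_d(s_n^k) = \int_{\bR} t^k \, d\mu_d(t)$ for all
$k \in \bN$. Its convolution with the centered normal law of variance
$1/d^2$ is
\begin{equation} \label{eqn:conv}
\mu_d * N(0,1/d^2) = \nu_d .
\end{equation}
\end{theorem}

\subsection{The multi-variate form of Theorem \ref{thm:one}}

$\ $

\noindent
The result extends to several sums formed from disjoint sets of
star-generators. From now on $G_1, G_2, \ldots$ are independent GUE
matrices, $\tr_d = \frac1d \mathrm{Tr}$ is the normalized trace, and the
expectation functional on random matrices is $E \circ \tr_d$.

\begin{definition} \label{def:distr}
Let $r \in \bN$.

(1) We write $\cD_r$ for the set of positive unital linear functionals on
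the $*$-algebra $\bC\langle X_1,\ldots,X_r\rangle$ of polynomials in
non-commuting selfadjoint indeterminates. Pointwise convergence of such
functionals is called \emph{convergence in moments}. The \emph{joint
distribution} of selfadjoint elements $y_1,\ldots,y_r$ with respect to an
expectation $\varphi$ is the functional
$Q \mapsto \varphi(Q(y_1,\ldots,y_r))$. The joint distribution of
$G_1,\ldots,G_r$ is denoted by $\nurd$.

(2) The \emph{commuting exponential generating function} (e.g.f.) of
$\mu \in \cD_r$ is the formal power series, in commuting variables
$z_1,\ldots,z_r$,
\[
\sum_{k=0}^{\infty} \frac{1}{k!} \,
\mu\bigl( (z_1X_1 + \cdots + z_rX_r)^k \bigr).
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.7]{KoNi2021}}] \label{thm:multi}
Let $r \in \bN$, let $\lambda : [r] \times \bN \to \bN$ be injective, and
put
\[
s_{p,n} := \frac{1}{\sqrt n} \sum_{j=1}^n \cgamma_{\lambda(p,j)},
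\quad p \in [r], \ n \in \bN .
\]

(1) As $n \to \infty$, the joint distribution of $s_{1,n},\ldots,s_{r,n}$
with respect to $\varphi_d$ converges in moments to a functional
$\murd \in \cD_r$.

(2) The commuting e.g.f.'s $f$ of $\murd$ and $g$ of $\nurd$ satisfy
\begin{equation} \label{eqn:egf}
f(z_1,\ldots,z_r) \cdot e^{(z_1^2+\cdots+z_r^2)/(2d^2)} = g(z_1,\ldots,z_r).
\end{equation}
\end{theorem}

\subsection{Behind the theorems: GUE matrices of trace one}

$\ $

\noindent
The generator $\gamma_m$ has mean $1/d$, whereas $G_m$ has mean $0$. We
remove this discrepancy by replacing the random scalar part of $G_m$ with
the constant $1/d$.

\begin{notation} \label{def:HY}
With $I$ denoting the $d \times d$ identity matrix, put
\[
\xi_m := \tr_d(G_m), \qquad
H_m := G_m - \xi_m I, \qquad
Y_m := H_m + \frac1d I .
\]
Thus $H_m$ is a \emph{traceless GUE matrix}, and $\mathrm{Tr}(Y_m) = 1$.
\end{notation}

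Both theorems come from the next two propositions. The first is the exact
identity on which the proof rests, and the second follows from it by a
count.

\begin{proposition} \label{prop:words}
If no value occurs more than twice in $(i_1,\ldots,i_k) \in \bN^k$, then
\begin{equation} \label{eqn:words}
\varphi_d(\gamma_{i_1} \cdots \gamma_{i_k}) = \Etr(Y_{i_1} \cdots Y_{i_k}).
\end{equation}
\end{proposition}

\begin{proposition} \label{prop:limit}
In the setting of Theorem \ref{thm:multi}, for all $k,n \in \bN$ and
$p_1,\ldots,p_k \in [r]$,
\begin{equation} \label{eqn:limit}
\bigl| \, \varphi_d(s_{p_1,n} \cdots s_{p_k,n})
- \Etr(H_{p_1} \cdots H_{p_k}) \, \bigr| \leq \frac{C}{\sqrt n},
\end{equation}
where $C$ depends only on $k$ and $d$.
\end{proposition}

So $\murd$ is the joint distribution of $r$ independent traceless GUE
matrices. This specifies each of its moments, while (\ref{eqn:egf}) only
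involves their symmetrized sums.

\begin{remark} \label{rem:earlier}
\emph{(Relation to earlier work.)}

(1) The proof in \cite{KoNi2021} has four main ingredients: the
exchangeable CLT of Bo\.zejko and Speicher \cite{BoSp1996}; a calculation
with generating functions which accounts for the centering; the Wick
expansion of GUE moments; and a case analysis comparing the orbits of two
permutations attached to a pair-partition. None of these is used here. The
last two serve to establish \cite[Proposition 5.6]{KoNi2021}, which is the
closest predecessor of Proposition \ref{prop:words}. It is equivalent to the
case of (\ref{eqn:words}) in which every value occurs exactly twice. Since
(\ref{eqn:words}) also allows values which occur once, it passes to centered
variables by linearity.

(2) Campbell, K\"ostler and Nica \cite{CaKoNi2022} extended Theorem
\ref{thm:one} to a larger class of characters, which we do not treat. Their
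proof again uses the exchangeable CLT, a Wick-type formula and a comparison
of orbits. The description of $\mu_d$ by a traceless GUE matrix is stated in
that paper, and so is the deduction of (\ref{eqn:conv}) by splitting off the
trace \cite[Remark 2.10]{CaKoNi2022}, which we follow in Section 2.

(3) A third proof can be assembled from older work. One represents
$S_{n+1}$ on $(\bC^d)^{\otimes (n+1)}$, rewrites $s_n$ as a $d \times d$
matrix with non-commuting entries, and applies the quantum CLT of Giri and
von Waldenfels \cite{GiWa1978} to the entries. The convergence of such a
matrix to a traceless GUE matrix is shown by Kuperberg
\cite[Section 1]{Ku2002}; see also \cite{CoSn2009}, and Biane's earlier
common refinement of the permutation model and the Gaussian model
\cite{Bi1995}. The colourings of Section 3 label the standard basis of this
tensor power, so the underlying mechanism is the same as in those papers.
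The saving is that we compare the generators directly with ordinary random
matrices, before any limit is taken. Operator-valued entries never appear,
and the limit does not have to be computed as a sum over pairings and then
recognized through Wick's formula.

(4) Comparing summands with Gaussians which have the same first two moments
is Lindeberg's idea \cite{Li1922}. The count in Section 4 is the usual one
in the method of moments. The expression of $\varphi_d$ through colourings
is also standard; see \cite[Proposition 2.1]{GnGoKe2013}.
\end{remark}

\subsection{Organization of the paper}

$\ $

\noindent
Section 2 records a covariance calculation for GUE matrices and deduces the
two theorems from Proposition \ref{prop:limit}. Propositions
\ref{prop:words} and \ref{prop:limit} are proved in Sections 3 and 4,
respectively.

\section{Review of GUE matrices, and reduction to Proposition
\ref{prop:limit}}

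\begin{lemma} \label{lemma:gue}
(1) The variable $\xi_m$ has law $N(0,1/d^2)$ and is independent of $H_m$.

(2) For all $a,b,a',b' \in [d]$,
\[
E\bigl[Y_m(a,b)\bigr] = \frac1d \, \delta_{a,b},
\qquad
E\bigl[Y_m(a,b)\,Y_m(a',b')\bigr] = \frac1d \, \delta_{a,b'}\,\delta_{b,a'} .
\]
\end{lemma}

\begin{proof}
(1) The definition of a GUE matrix gives
\begin{equation} \label{eqn:cov}
E\bigl[G_m(a,b)\,G_m(a',b')\bigr] = \frac1d \, \delta_{a,b'}\,\delta_{b,a'} .
\end{equation}
Hence $E[\xi_m G_m(a,b)] = \delta_{a,b}/d^2$ and $E[\xi_m^2] = 1/d^2$, so
that $E[\xi_m H_m(a,b)] = 0$. The real variable $\xi_m$ is therefore
uncorrelated with the real and imaginary parts of the entries of $H_m$. All
these variables are centered and jointly Gaussian, and (1) follows.

(2) The first formula holds because $H_m$ has centered entries. For the
second, compare $Y_m = H_m + \frac1d I$ with $G_m = H_m + \xi_m I$. By (1),
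for either matrix the product of the $(a,b)$-entry and the $(a',b')$-entry
has expectation
\[
E\bigl[H_m(a,b)\,H_m(a',b')\bigr] + \frac{1}{d^2}\,\delta_{a,b}\,\delta_{a',b'} .
\]
So (\ref{eqn:cov}) holds for $Y_m$ as well.
\end{proof}

\begin{ad-hoc-item}
{\bf Proof of Theorem \ref{thm:one},}
\emph{assuming Proposition \ref{prop:limit}.}

\noindent
Let $\mu_d$ be the law of a uniformly chosen eigenvalue of $H_1$.
Proposition \ref{prop:limit}, with $r=1$ and $\lambda(1,j)=j$, shows that
the moments of $s_n$ converge to those of $\mu_d$. The eigenvalues of $H_1$
are bounded in absolute value by $\sum_{a,b}|H_1(a,b)|$, so
$\int e^{|t|}\,d\mu_d(t) < \infty$. A probability measure with this property
is determined by its moments \cite[Theorem 30.1]{Bil1995}, which gives the
uniqueness. Finally, the eigenvalues of $G_1$ are those of $H_1$ shifted by
$\xi_1$. By Lemma \ref{lemma:gue}(1), this yields (\ref{eqn:conv}).
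\hfill $\square$
\end{ad-hoc-item}

\begin{ad-hoc-item}
{\bf Proof of Theorem \ref{thm:multi},}
\emph{assuming Proposition \ref{prop:limit}.}

\noindent
By Proposition \ref{prop:limit}, the limit $\murd$ exists and is the joint
distribution of the random Hermitian matrices $H_1,\ldots,H_r$. In
particular it belongs to $\cD_r$.

For $z_1,\ldots,z_r \in \bR$, put $H = \sum_p z_pH_p$ and
$\xi = \sum_p z_p\xi_p$, so that $\sum_p z_pG_p = H + \xi I$. By Lemma
\ref{lemma:gue}(1) and the independence of the $G_p$, the variable $\xi$ is
independent of $H$, and is centered normal with variance
$(z_1^2+\cdots+z_r^2)/d^2$. The binomial formula gives
\[
\frac{\Etr\bigl((H+\xi I)^k\bigr)}{k!}
= \sum_{\ell=0}^k \frac{\Etr(H^{k-\ell})}{(k-\ell)!} \cdot
\frac{E[\xi^{\ell}]}{\ell!} .
\]
Here $E[\xi^\ell]/\ell!$ is the homogeneous part of degree $\ell$ of
$E[e^{\xi}] = e^{(z_1^2+\cdots+z_r^2)/(2d^2)}$. Thus the two sides of
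(\ref{eqn:egf}) have the same homogeneous part of degree $k$, for every $k$.
\hfill $\square$
\end{ad-hoc-item}

\section{Colourings of a star, and proof of Proposition \ref{prop:words}}

\begin{notation-and-remark} \label{def:colour}
Let $x : [N] \to [d]$ be a random \emph{colouring}, whose values
$x(1),\ldots,x(N)$ are independent and uniform. For a permutation $\tau$ of
$[N]$, one has $x \circ \tau = x$ exactly when $x$ is constant on each cycle
of $\tau$. By (\ref{eqn:length}),
\begin{equation} \label{eqn:colour}
\varphi_d(\tau) = P(x \circ \tau = x).
\end{equation}
We call the point $1$ the \emph{centre}, and the point $m+1$ the $m$-th
\emph{leaf}. Composing a colouring with $\gamma_m$ exchanges the colours of
the centre and of the $m$-th leaf.
\end{notation-and-remark}

The successive colours of the centre will play the role of the summation
indices in the trace of a product of matrices.

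\begin{ad-hoc-item}
{\bf Proof of Proposition \ref{prop:words}.}

\noindent
Put $\tau = \gamma_{i_1}\cdots\gamma_{i_k}$ and $M = \{i_1,\ldots,i_k\}$,
and take $N > \max M$. We pass from $x$ to $x \circ \tau$ in $k$ steps, by
setting $x_0 = x$ and $x_t = x_{t-1} \circ \gamma_{i_t}$ for $t \in [k]$.
The event $\{x \circ \tau = x\}$ is the disjoint union of the events
\[
A_c := \{\, x_k = x, \text{ and } x_t(1) = c_t \text{ for } 0 \leq t \leq k \,\},
\]
where $c = (c_0,\ldots,c_k)$ runs over the sequences in $[d]$ with
$c_k = c_0$.

We claim that $A_c$ occurs if and only if $x(1) = c_0$ and, for each
$m \in M$:
\begin{enumerate}
\item[(a)] if $m$ occurs only in position $t$, then $x(m+1) = c_t$ and
$c_{t-1} = c_t$;
\item[(b)] if $m$ occurs in positions $t<u$, then $x(m+1) = c_t$,
$\ c_{t-1} = c_u$ and $c_{u-1} = c_t$.
\end{enumerate}
Indeed, on $A_c$ the leaf used at step $t$ gives the colour $c_t$ to the
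centre and receives $c_{t-1}$. At its first use a leaf gives away its
initial colour; at a second use it gives away what it received at the first;
and at its last use it must get its initial colour back. These are the
conditions (a) and (b). Conversely, if the conditions hold, then induction
on $t$ shows that the leaf used at step $t$ carries the colour $c_t$ just
before that step, so $x_t(1) = c_t$. The last equality in (a) or (b) then
says that each used leaf ends with its initial colour. So does the centre,
as $c_k = c_0$, and the unused leaves never change. This proves the claim.

Apart from equalities involving $c$ alone, the claim prescribes one value of
$x$ at the centre and one at each used leaf. Therefore
$P(A_c) = \frac1d \prod_{m \in M} w_m(c)$, where
\[
w_m(c) =
\begin{cases}
\ \frac1d \, \delta_{c_{t-1},c_t} & \text{in case (a),} \\[4pt]
\ \frac1d \, \delta_{c_{t-1},c_u}\,\delta_{c_t,c_{u-1}} & \text{in case (b).}
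\end{cases}
\]
By Lemma \ref{lemma:gue}(2), $w_m(c)$ equals $E[Y_m(c_{t-1},c_t)]$ in case
(a), and it equals $E[Y_m(c_{t-1},c_t)\,Y_m(c_{u-1},c_u)]$ in case (b). The
matrices $Y_m$ are independent, so (\ref{eqn:colour}) gives
\begin{align*}
\varphi_d(\tau) = \sum_c P(A_c)
&= \frac1d \sum_c
E\bigl[\, Y_{i_1}(c_0,c_1)\,Y_{i_2}(c_1,c_2) \cdots Y_{i_k}(c_{k-1},c_0) \,\bigr] \\
&= \Etr(Y_{i_1}\cdots Y_{i_k}),
\end{align*}
which is (\ref{eqn:words}).
\hfill $\square$
\end{ad-hoc-item}

\begin{remark}
As an illustration, take $\tau = \gamma_1\gamma_2\gamma_1\gamma_2$.
Condition (b) requires $c_0 = c_3$ and $c_2 = c_1$ for the first leaf, and
$c_1 = c_4$ and $c_3 = c_2$ for the second. Only the $d$ constant sequences
$c$ qualify, and each has $P(A_c) = d^{-3}$. The total is $d^{-2}$, in
agreement with the fact that $\tau$ is a $3$-cycle.
\end{remark}

\section{Comparison of centered words, and proof of Proposition
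\ref{prop:limit}}

\begin{notation-and-remark} \label{def:Delta}
For $\uI = (i_1,\ldots,i_k) \in \bN^k$, put
\[
\Delta(\uI) := \varphi_d(\cgamma_{i_1}\cdots\cgamma_{i_k})
- \Etr(H_{i_1}\cdots H_{i_k}).
\]
The first term has absolute value at most $2^k$. For a given $k$ the second
term takes only finitely many values, because the $H_m$ are independent and
identically distributed. Hence $|\Delta(\uI)| \leq B$, where $B$ depends
only on $k$ and $d$.
\end{notation-and-remark}

\begin{lemma} \label{lemma:vanish}
If $\uI \in \bN^k$ takes at least $k/2$ distinct values, then
$\Delta(\uI) = 0$.
\end{lemma}

\begin{proof}
Either every value of $\uI$ occurs exactly twice, or some value occurs
exactly once.

\emph{Case 1. Every value occurs twice.} Write
$\cgamma_m = \gamma_m - \frac1d$ and $H_m = Y_m - \frac1d I$, and multiply
out both products. The two expansions are indexed by the subwords of $\uI$
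and have the same coefficients. The empty subword has expectation $1$ on
both sides, and Proposition \ref{prop:words} applies to all the others. So
$\Delta(\uI) = 0$.

\emph{Case 2. Some value $m$ occurs once.} We show that both terms of
$\Delta(\uI)$ vanish. The matrix term does, since $H_m$ has centered entries
and is independent of the other factors. For the other term, let
$\sigma \in S_\infty$ fix $m+1$. Then $\gamma_m\sigma$ is obtained from
$\sigma$ by inserting $m+1$ into the cycle which contains $1$, so
$\|\gamma_m\sigma\| = \|\sigma\|+1$ by (\ref{eqn:length}). In other words,
$\varphi_d(\cgamma_m\sigma) = 0$. As $\varphi_d$ is a trace, we may rotate
the word $\cgamma_{i_1}\cdots\cgamma_{i_k}$ so that $\cgamma_m$ comes first.
The product of the remaining factors is a linear combination of permutations
which fix $m+1$, so the expectation is $0$.
\end{proof}

\begin{ad-hoc-item}
{\bf Proof of Proposition \ref{prop:limit}.}

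\noindent
The $H_m$ are independent copies of a centered Gaussian vector in the real
space of Hermitian matrices. Since $\lambda$ is injective, the $r$ matrices
$n^{-1/2}\sum_{j=1}^n H_{\lambda(p,j)}$, $p \in [r]$, have the same joint
law as $H_1,\ldots,H_r$, for every $n$. We substitute them for
$H_1,\ldots,H_r$ and expand all the sums. The difference in
(\ref{eqn:limit}) becomes
\begin{equation} \label{eqn:sum}
n^{-k/2} \sum_{\uJ = (j_1,\ldots,j_k) \in [n]^k}
\Delta\bigl(\lambda(p_1,j_1),\ldots,\lambda(p_k,j_k)\bigr).
\end{equation}
By injectivity, the argument of $\Delta$ takes at least as many distinct
values as $\uJ$ does. So Lemma \ref{lemma:vanish} leaves only those $\uJ$
which take at most $h := \lfloor (k-1)/2 \rfloor$ values. There are at most
$n^h h^k$ such tuples: one first chooses a list of $h$ elements of $[n]$,
and then a place in the list for each of the $k$ positions. Hence
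(\ref{eqn:sum}) has absolute value at most
$B h^k n^{h-k/2} \leq B h^k/\sqrt n$.
\hfill $\square$
\end{ad-hoc-item}

\begin{remark}
For $k=3$ and $r=1$, only the constant tuples contribute to
(\ref{eqn:sum}). Since $\Etr(H_1^3) = 0$ and $\gamma_1^2 = 1$, we get
\[
\varphi_d(s_n^3) = \frac{\varphi_d(\cgamma_1^{\,3})}{\sqrt n}
= -\frac{2(d^2-1)}{d^3\sqrt n}.
\]
Thus, for $d \geq 2$, the order $n^{-1/2}$ in Proposition \ref{prop:limit}
cannot be improved in general, and Proposition \ref{prop:words} does not
extend to words in which a letter occurs three times.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bi1995}
P. Biane, \emph{Permutation model for semi-circular systems and quantum
random walks}, Pacific J. Math. 171 (1995), 373--387.

\bibitem{Bil1995}
P. Billingsley, \emph{Probability and Measure}, third edition, Wiley, 1995.

\bibitem{BoSp1996}
M. Bo\.zejko and R. Speicher, \emph{Interpolations between bosonic and
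fermionic relations given by generalized Brownian motions}, Math. Z. 222
(1996), 135--160.

\bibitem{CaKoNi2022}
J. Campbell, C. K\"ostler and A. Nica, \emph{A central limit theorem for
star-generators of $S_\infty$, which relates to traceless CCR-GUE matrices},
Internat. J. Math. 33 (2022). arXiv:2203.01763.

\bibitem{CoSn2009}
B. Collins and P. \'Sniady, \emph{Representations of Lie groups and random
matrices}, Trans. Amer. Math. Soc. 361 (2009). arXiv:math/0610285.

\bibitem{GiWa1978}
N. Giri and W. von Waldenfels, \emph{An algebraic version of the central
limit theorem}, Z. Wahrsch. Verw. Gebiete 42 (1978), 129--134.

\bibitem{GnGoKe2013}
A. Gnedin, V. Gorin and S. Kerov, \emph{Block characters of the symmetric
groups}, J. Algebraic Combin. 38 (2013). arXiv:1108.5044.

\bibitem{KoNi2021}
C. K\"ostler and A. Nica, \emph{A central limit theorem for star-generators
of $S_\infty$, which relates to the law of a GUE matrix}, J. Theoret.
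Probab. 34 (2021). arXiv:1807.05633.

\bibitem{Ku2002}
G. Kuperberg, \emph{Random words, quantum statistics, central limits, random
matrices}, Methods Appl. Anal. 9 (2002). arXiv:math/9909104.

\bibitem{Li1922}
J. W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung}, Math. Z. 15 (1922), 211--225.

\end{thebibliography}

\end{document}
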